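\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\hfill\ensuremath{\Box}}

\title[A phase separation transition]{A phase separation transition for exclusion processes on the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper constructs exclusion processes on the ring whose stationary distribution changes from a homogeneous to a phase separated state as the density varies. The processes have one species of particles, nearest neighbor jumps, and translation invariant rates of finite range, and they are irreducible at all densities but one. Transitions of this kind, with both coexisting phases fluctuating, were predicted for one-dimensional systems by Kafri, Levine, Mukamel, Sch\"utz and Willmann on the basis of a conjectural criterion. In our examples the stationary distribution and the critical densities are explicit. The proof rests on a consistency relation between the stationary measures of open systems of different lengths, which leads to a product formula on the ring.
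\end{abstract}

\maketitle

\section{Introduction}

One-dimensional Gibbs measures with finite range interactions have no phase transitions, but stationary measures of one-dimensional stochastic dynamics can have them. For conservative particle systems the known mechanisms include open boundaries (\cite{DEHP}); a single defect bond or defect particle (\cite{JL}, \cite{Ma}); quenched disorder (\cite{KF}); the presence of transient configurations, as in some traffic models (\cite{GG}); and rates of unbounded range, as in the exclusion picture of a condensing zero range process (\cite{Ev}, \cite{GSS}). Without a conservation law there is also the error-correcting automaton of \cite{Ga}. Much less is known for a homogeneous conservative system on a ring with finitely many states per site, local irreducible dynamics, and a positive density of each species. The models of \cite{EKKM}, \cite{LBR} belong to this class and do separate, but they do so at all densities, and into pure domains with a frozen interior. Simulations of the model of \cite{AHR} suggested a transition to a state with two fluctuating phases, but the exact grand canonical analysis in \cite{RSS} found only a very sharp crossover.

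\medskip

This led Kafri, Levine, Mukamel, Sch\"utz and T\"or\"ok \cite{K1} to conjecture a general criterion. If a domain of length $n$ emits particles at a rate $J(1+b/n+o(1/n))$ with $J>0$, then a phase separation transition should occur exactly when $b>2$. The model of \cite{AHR} has $b=3/2$. A candidate with $b>2$ and two conserved densities was proposed in \cite{K2}, and its analysis relies on the criterion and on numerics (see also the survey \cite{Sc}). To our knowledge, it has remained open whether any system in the class above has such a transition. We show here that the answer is positive, and that one species of particles is enough.

\medskip

We work with configurations $\eta\in\{0,1\}^{\zz/L\zz}$ containing $N$ particles and with generators
\begin{equation}\label{gen}
(\mathcal L\varphi)(\eta)=\sum_{x\in\zz/L\zz} c(\tau_x\eta)\,\big(\varphi(\eta^{x,x+1})-\varphi(\eta)\big).
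\end{equation}
Here $\tau_x$ is the shift by $x$, the configuration $\eta^{x,x+1}$ results from exchanging $\eta_x$ and $\eta_{x+1}$, and $c\ge0$ is a function of finitely many coordinates which depends on neither $L$ nor $N$. Throughout, $L$ is large compared to the range of $c$.

\medskip

To describe $c$, call a \textit{block} an occurrence in $\eta$ of one of the four words
\begin{equation}\label{block}
110\,s\,0\,s'\,0,\qquad s,s'\in\{10,\,01\}.
\end{equation}
A block has nine sites and four particles. It ends with $0$ and contains $11$ only at its beginning, so \textit{two blocks never overlap}. The bonds occupied by $s$ and $s'$ are the two \textit{slots} of the block. A slot has \textit{spin} $0$ if it reads $10$, and spin $1$ if it reads $01$. A \textit{train} is a maximal string of adjacent blocks. The spins in the first slots of a train of $n$ blocks form a word $h\in\{0,1\}^n$, those in the second slots form a word $h'\in\{0,1\}^n$, and we call $h$, $h'$ the \textit{lanes} of the train.

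\medskip

The input of the construction is a \textit{lane dynamics}. This is a family of Markov chains on $\{0,1\}^n$, $n\in\nn$ in which $h_i$ flips at rate $\gamma(h_{i-R},\ldots,h_{i+R})$. The range $R$ and the function $\gamma\ge0$ are fixed, and $h_j$ is set to an extra symbol for $j\notin\{1,\ldots,n\}$. The essential requirement relates the chains of different lengths.

\begin{asmp}\label{A1}
There is a strictly positive function $g$ on non-empty words whose restriction to each $\{0,1\}^n$ is an invariant measure of the lane dynamics, and
\begin{equation}\label{cons}
g(0)=g(1)=1,\qquad g(h_1h_1h_2\cdots h_n)=g(h_1h_2\cdots h_n),\quad n\in\nn.
\end{equation}
Moreover, both flips have positive rate when $n=1$, and for $n\ge2$ the set $\{h_1=h_2=0\}$ can be reached from every state.
\end{asmp}

We also need a condition on the total masses. The symbol $\asymp$ means that the ratio of the two sides is bounded away from zero and infinity.

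\begin{asmp}\label{A2}
For some $\mu>0$ and $\beta>1$ one has $G_n:=\sum_{h\in\{0,1\}^n}g(h)\asymp\mu^n n^{-\beta}$.
\end{asmp}

\begin{rmk}\label{rmk_ex}
Both assumptions hold, with $\mu=4$ and $\beta=3/2$, if the walls between unequal spins move as the totally asymmetric simple exclusion process (TASEP) with open boundaries. See Section \ref{sec_ex}.
\end{rmk}

Put $T(u)=\sum_{n\ge1}G_n^2u^n$ and $u_*=\mu^{-2}$, note that $T(u_*)<\infty$, and fix a number
\begin{equation}\label{z}
z>\max\big(1+T(u_*),\;485\,u_*\,(1+T(u_*))^9\big).
\end{equation}
A block is \textit{loose} if it has no adjacent block on its left and, on its right, has either no adjacent block or one with the same two spins. For $\eta_x\ne\eta_{x+1}$, the rate of the exchange across the bond $\{x,x+1\}$ is defined as follows.
\begin{enumerate}[(I)]
\item If the bond is a slot, the exchange flips one spin in one lane of a train. It occurs at the rate prescribed by the lane dynamics.
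\item If the bond is not a slot, the exchange is permitted when all blocks of $\eta$ that intersect $\{x,x+1\}$ are loose in $\eta$, and all blocks of $\eta^{x,x+1}$ that intersect $\{x,x+1\}$ are loose in $\eta^{x,x+1}$. A permitted exchange has rate $1/z$ if it destroys a block and rate $1$ otherwise.
\end{enumerate}
These rules are translation invariant and of finite range, so they define a generator of the form \eqref{gen}. Our main result describes its stationary density profile.

\begin{theorem}\label{thm1}
Let Assumptions \ref{A1} and \ref{A2} hold. Then the process is irreducible whenever $N/L\ne4/9$, and there are numbers $0<\rho_-<4/9<\rho_+<1$, given by \eqref{rho} with $u=u_*$, with the following property. Let $L\to\infty$ and $N/L\to\rho\in(0,1)\setminus\{4/9\}$, let $\eta$ have the stationary distribution, and consider the random measure $\sigma_L=L^{-1}\sum_x\eta_x\,\delta_{x/L}$ on $\rr/\zz$.
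\begin{enumerate}[(a)]
\item If $\rho\le\rho_-$ or $\rho\ge\rho_+$, then $\sigma_L$ converges in law to $\rho\,\mathrm dv$.
\item If $\rho_-<\rho<\rho_+$, set $\bar\rho=\rho_-$ for $\rho<4/9$ and $\bar\rho=\rho_+$ for $\rho>4/9$. Then $\sigma_L$ converges in law to
\begin{equation}\label{profile}
\Big(\frac49\,\mathbf 1_{\{v\in[V,V+\theta]\}}+\bar\rho\,\mathbf 1_{\{v\notin[V,V+\theta]\}}\Big)\,\mathrm dv,
\qquad\theta=\frac{\rho-\bar\rho}{4/9-\bar\rho},
\end{equation}
where $V$ is uniform on $\rr/\zz$. The arc of density $4/9$ is formed by a single train.
\end{enumerate}
\end{theorem}

Combining this with Remark \ref{rmk_ex} gives the answer to the question above.

\begin{corollary}\label{cor}
There is a nearest neighbor exclusion process with translation invariant rates of finite range, irreducible whenever $N/L\neq4/9$, whose stationary state is homogeneous up to a critical density $\rho_-\in(0,4/9)$ and consists of two macroscopic domains, of densities $\rho_-$ and $4/9$, at all densities in $(\rho_-,4/9)$.
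\end{corollary}

The proof of Theorem \ref{thm1} goes through an exact formula on every ring.

\begin{theorem}\label{thm2}
Let Assumption \ref{A1} hold, and let $z>0$ and $N/L\ne4/9$. Then the process is irreducible, and its stationary distribution is proportional to
\begin{equation}\label{W}
W(\eta)=\prod_{\text{trains of }\eta} z^{n}\,g(h)\,g(h'),
\end{equation}
where $n$ is the number of blocks in the train and $h$, $h'$ are its lanes.
\end{theorem}

Theorem \ref{thm2} says that, given the positions of the trains, each lane is exactly in the stationary state of an isolated open system, although its length changes all the time. Such a property is postulated for the domains in \cite{K1}. Here it follows from \eqref{cons}, which makes the changes of length reversible with local rates even though $g$ is not local. Since the two lanes share their length, their exponents add up. With TASEP lanes this turns $3/2$ into $3$.

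\begin{rmk}
As in \cite{AHR} and \cite{K2}, some exchanges have rate zero. We prove nothing about processes in which every exchange has a positive rate, or about the particular model of \cite{K2}. The density $4/9$ is excluded because a ring tiled by blocks stays tiled. In the process of Corollary \ref{cor} it is the walls inside the trains that are driven; the particles carry no net current.
\end{rmk}

Several ingredients come from earlier work. Stationary measures that factorize into open TASEP weights appear in \cite{DJLS} and \cite{RSS}, and in \cite{EKLM} they yield a phase transition in a model with a non-conserved number of particles. The role of the exponent $2$ for renewal weights is classical (see \cite{Fi}), and so is the condensation of conditioned random variables (\cite{JMP}, \cite{GSS}, \cite{Ja}). The words \eqref{block} form a prefix synchronized code in the sense of \cite{Gi}. What we add is a local irreducible dynamics with an exactly known stationary measure and an exponent above $2$.

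\medskip

Section \ref{sec_stat} contains the proof of Theorem \ref{thm2}. In Section \ref{sec_cond} we represent \eqref{W} through independent random variables and deduce Theorem \ref{thm1}. Section \ref{sec_ex} treats TASEP lanes, a reversible lane dynamics, and a variant with internal states in which the threshold $b=2$ can be seen directly.

\section{Stationarity}\label{sec_stat}

Since $N/L\neq4/9$, the blocks cannot cover the ring, so every train has two ends and $W$ is well-defined. We treat the two types of moves separately and then turn to irreducibility.

\medskip

\noindent\textbf{Proof of Theorem \ref{thm2}. Step 1.} A move of type (I) turns a block into another block at the same place. Because blocks do not overlap, no other block is created or destroyed. Hence these moves preserve the positions of the trains and all sites outside of them. Once these data are fixed, the lanes evolve independently according to the lane dynamics, and $W$ is a constant multiple of a product of their invariant measures. Thus $W$ is invariant for the part of the generator made of moves of type (I).

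\medskip

\noindent\textbf{Step 2.} Consider a permitted move of type (II) from $\eta$ to $\eta'=\eta^{x,x+1}$. A bond is a slot in $\eta$ if and only if it is one in $\eta'$, and the condition in (II) is symmetric. So the move from $\eta'$ to $\eta$ is also a permitted move of type (II).

Let $j$ and $j'$ be the numbers of blocks of $\eta$ and $\eta'$ that intersect $\{x,x+1\}$. Two such blocks in one configuration would be adjacent, and the right one would not be loose. Hence $j,j'\in\{0,1\}$, and the rates of the two moves are $z^{-j}$ and $z^{-j'}$. The blocks disjoint from $\{x,x+1\}$ are the same in $\eta$ and $\eta'$. Let $W_0$ be the product \eqref{W} computed from these blocks alone. Adding a loose block either creates a train of one block or repeats the first spin in both lanes of a train. By \eqref{cons}, in both cases the product is multiplied by $z$. Therefore
\[
W(\eta)\,z^{-j}=W_0=W(\eta')\,z^{-j'},
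\]
that is, the moves of type (II) satisfy detailed balance. Together with Step 1 this shows that $W$ is invariant for $\mathcal L$.

\medskip

\noindent\textbf{Step 3.} As $W$ is strictly positive, all states are recurrent. For irreducibility it is therefore enough to find one configuration that can be reached from all others. We may assume $0<N<L$, and we use the following claim, to be proved in Step 4.

\medskip

\noindent\textbf{Claim.} From every configuration one can reach a configuration without blocks.

\medskip

Observe that an exchange has positive rate whenever the configurations before and after it contain at most one block each. Indeed, a solitary block is loose, and its spins can flip by Assumption \ref{A1}.

Now start from a configuration without blocks and read it from the position of some particle. Move the second particle to the left until it is next to the first, then the third until it is next to the second, and so on. After each jump the configuration has the form
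\[
1^k\,0^a\,1\,0^{a'}\,w\qquad\text{or}\qquad 1^k\,0^{a}\,w,\qquad k,a,a'\ge1,
\]
where $w$ is an untouched, possibly empty, part of the initial configuration. A block begins with $110$, so it starts either at the last two sites of $1^k$ or inside $w$. In the latter case it cannot be contained in $w$, so it wraps around the ring and covers the first particle. If $k\geq2$ this is impossible: the block ends with $0$, so it would cover the second particle too and contain $11$ away from its beginning. If $k=1$, every block is of the latter kind, and at most one block covers the first particle. Hence there is never more than one block, and all the jumps have positive rate.

We arrive at $N$ consecutive particles. This string can be shifted by one site to the left by moving its particles one after the other. No block appears while doing so, since a block contains three separate groups of particles. Thus the configuration with particles at $1,\ldots,N$ can be reached from everywhere.

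\medskip

\noindent\textbf{Step 4.} To prove the claim it suffices to decrease the number of blocks by one. Pick a train. By Assumption \ref{A1}, moves of type (I) can set all spins in its first two blocks (or in its only block) to $0$. Its first block is then loose and reads $110100100$. Label the sites of this block by $1,\ldots,9$ and exchange sites $3$ and $4$, which do not form a slot. The result is $111000100$.

No block of the new configuration intersects $\{3,4\}$. A block starting at $1$, $3$ or $4$ would not begin with $110$. A block starting at $2$ would have $00$ in its first slot. A block starting to the left of $1$ and reaching site $3$ would contain $11$ away from its beginning. So the exchange is permitted, destroys one block, and creates none. \ep

\section{Condensation}\label{sec_cond}

The passage from Theorem \ref{thm2} to Theorem \ref{thm1} uses the next proposition. Results of this type are well-known (see \cite{JMP}, \cite{GSS}, \cite{Ja}). A proof of the version we need is given at the end of the section.

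\begin{proposition}\label{prop}
Let $n_1,n_2,\ldots$ be i.i.d.\ with values in $\nn=\{1,2,\ldots\}$, with $\pp(n_1=k)>0$ for all $k\in\nn$, and with finite mean $r_0$. Put $S_j=n_1+\cdots+n_j$, and let $M,m\to\infty$ be integers with $m/M\to r<\infty$. Suppose that either $r=r_0$, or $r>r_0$ and $\pp(n_1=k)\asymp k^{-b}$ for some $b>2$. Then:
\begin{enumerate}[(a)]
\item $\pp(S_M=m)=e^{-o(M)}$.
\item If $I$ is the first index of a largest term among $n_1,\ldots,n_M$, then, conditionally on $S_M=m$,
\[
\frac1M\,\max_{0\le j\le M}\big|S_j-r_0\,j-(r-r_0)\,M\,\mathbf 1_{\{j\ge I\}}\big|\longrightarrow0\quad\text{in probability}.
\]
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{thm1}. Step 1.} We first choose weights $p$ and $q$ for particles and empty sites. For $u\in(0,u_*]$ consider the equations
\begin{equation}\label{pq}
p^4q^5=\frac uz,\qquad p+q=s(u):=\frac1{1+T(u)}+\frac{4u}z,\qquad p,q>0.
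\end{equation}
Since $T(u)\ge4u$ and $z>1+T(u)$, we have $s(u)<1$. The function $p\mapsto p^4(s-p)^5$ increases on $[0,4s/9]$ and decreases on $[4s/9,s]$. Its maximum $4^45^59^{-9}s^9$ exceeds $s^9/485$, which for $s=s(u)$ exceeds $u/z$ by \eqref{z}. Hence \eqref{pq} has exactly two solutions $(p_\pm(u),q_\pm(u))$. They are continuous in $u$ and satisfy
\begin{equation}\label{sign}
5p_-<4q_-,\qquad 5p_+>4q_+.
\end{equation}

Let $(p,q)$ be one of them. Give a finite word with $a$ ones and $\ell-a$ zeros the weight $p^aq^{\ell-a}$, and let $H$ be the total weight of the words without blocks, the empty word included. As blocks do not overlap, every word is in a unique way an alternating concatenation of block-free words and blocks. So $(1-p-q)^{-1}=H/(1-4p^4q^5H)$, that is,
\begin{equation}\label{H}
H=\frac1{1-p-q+4p^4q^5}.
\end{equation}
This identity holds whenever $p+q<1$. Under \eqref{pq} it gives $H-1=1/T(u)$.

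We can therefore define a random \textit{cell} as a pair $(n,w)$ of independent variables, where $n\in\nn$ takes the value $k$ with probability $G_k^2u^k/T(u)$, and $w$ is a non-empty block-free word chosen with probability $T(u)\,p^{a}q^{\ell-a}$. The cell stands for a train of $n$ blocks followed by $w$, so it has $9n+\ell$ sites and $4n+a$ particles. The variables $a$ and $\ell$ have exponential tails because $p+q<1$. The mean of $n$ is $r(u)=uT'(u)/T(u)$, which is finite and continuous on $(0,u_*]$ since $2\beta>2$. Differentiating \eqref{H} and writing $A(u)=(1+T(u))^2/T(u)$, we get
\[
\ev[a]=A(u)\,(p-16u/z),\qquad\ev[\ell-a]=A(u)\,(q-20u/z).
\]
The ratio of the mean number of particles in a cell to its mean number of sites is thus
\begin{equation}\label{rho}
\rho_\pm(u)=\frac{4\,r(u)+A(u)\,\big(p_\pm(u)-16u/z\big)}{9\,r(u)+A(u)\,\big(s(u)-36u/z\big)}\in(0,1).
\end{equation}
The variable $\Delta=4\ell-9a$ has mean $A(u)(4q-5p)$, so \eqref{sign} gives $\rho_-(u)<4/9<\rho_+(u)$. We set $\rho_\pm=\rho_\pm(u_*)$.

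As $u\downarrow0$ one has $r(u)\to1$, $A(u)\to\infty$, $s(u)\to1$, $p_-(u)\to0$ and $p_+(u)\to1$. Hence $\rho_-(u)\to0$ and $\rho_+(u)\to1$. In case (a) we can therefore choose $u$ and a sign such that \eqref{rho} equals $\rho$, and we put $\bar\rho=\rho$, $\theta=0$. In case (b) we take $u=u_*$ and the sign for which \eqref{rho} equals $\bar\rho$. Then $\pp(n=k)\asymp k^{-2\beta}$. In both cases we write
\[
r_0=r(u),\qquad\lambda=9r_0+\ev[\ell],\qquad\delta=\ev[\Delta]=(4-9\bar\rho)\,\lambda\neq0,
\]
and note that
\begin{equation}\label{kappa}
\kappa:=\frac{4-9\rho}{\delta}=\frac{1-\theta}\lambda>0,\qquad
r:=\frac{1-\kappa\,\ev[\ell]}{9\kappa}=r_0+\frac{\theta}{9\kappa}.
\end{equation}
In particular, Proposition \ref{prop} applies with these values of $r_0$ and $r$.

\medskip

\noindent\textbf{Step 2.} Let $(n_i,w_i)$, $i\in\nn$ be i.i.d.\ cells under $\pp$. The first $M$ of them have $L$ sites and $N$ particles exactly on the event
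\[
E_M=\Big\{\sum_{i\le M}\Delta_i=4L-9N,\;\;\sum_{i\le M}(9n_i+\ell_i)=L\Big\}.
\]
Sample $\eta$ from the stationary distribution. If $\eta$ has $M\ge1$ trains, choose one of them uniformly and read off the $M$ cells starting from it. Conversely, a starting site, $M$ cells satisfying $E_M$ and a choice of spins determine a configuration with a marked train. No additional blocks arise in the concatenation, since blocks do not overlap. Summing \eqref{W} over the spins gives $\prod_i z^{n_i}G_{n_i}^2$. Since $u=zp^4q^5$, this equals $p^{-N}q^{N-L}$ times the $\pp$-probability of the cells. Consequently, the probability of reading off exactly $M$ cells, and a sequence in a given set $F$, is
\begin{equation}\label{rep}
\frac1Q\cdot\frac LM\;\pp\big(E_M,\;(n_i,w_i)_{i\le M}\in F\big),\qquad Q:=p^Nq^{L-N}\sum_\eta W(\eta).
\end{equation}
The starting site is uniform and independent of the cells. The probability that $\eta$ has no train is at most $(p+q)^L/Q$.

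\medskip

\noindent\textbf{Step 3.} We show that
\begin{equation}\label{Q}
Q\ge e^{-o(L)}.
\end{equation}
Let $M_0=\lfloor(4L-9N)/\delta\rfloor$, so that $M_0/L\to\kappa$. The words $0$, $1$, $01$ give $\Delta=4,\,-5,\,-1$, so the lattice variable $\Delta$ has span one. By the local limit theorem, the event $\sum_{i\le M_0}\Delta_i=4L-9N$ has probability of order $L^{-1/2}$. By Chernoff's bound this remains true if we also require $|\sum_{i\le M_0}\ell_i-M_0\,\ev[\ell]|\le L^{2/3}$.

On the resulting event $4\sum_{i\le M_0}\ell_i\equiv4L$ modulo $9$, so $m=(L-\sum_{i\le M_0}\ell_i)/9$ is an integer. Moreover, $m/M_0\to r$ uniformly on it, by \eqref{kappa}. The $n_i$ are independent of the $w_i$, and Proposition \ref{prop}(a) holds along every sequence with $m/M_0\to r$. Hence $\pp(E_{M_0})\ge e^{-o(L)}$. As \eqref{rep} is at most one, \eqref{Q} follows.

\medskip

\noindent\textbf{Step 4.} By \eqref{Q} and $p+q<1$, the configuration has a train with probability tending to one. For each $\epsilon>0$, Chernoff's bound shows that the event
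\[
\max_{j\le M}\Big(\Big|\sum_{i\le j}\big(a_i-\ev[a]\big)\Big|+\Big|\sum_{i\le j}\big(\ell_i-\ev[\ell]\big)\Big|\Big)>\epsilon L
\]
has a $\pp$-probability that is exponentially small in $L$, uniformly in $M\le L$. Summing \eqref{rep} over $M$ and using \eqref{Q}, we see that it also has vanishing probability for the cells of $\eta$. The first constraint in $E_M$ now gives $M/L\to\kappa$ in probability. The second one gives $m/M\to r$ in probability for the total number of blocks $m$.

By \eqref{rep}, given $M$ and $w_1,\ldots,w_M$, the train lengths are i.i.d.\ variables conditioned to have sum $m$. So Proposition \ref{prop}(b) applies. Since $9(r-r_0)\kappa=\theta$, the numbers of sites and of particles in the first $j$ cells are
\[
\lambda j+\theta L\,\mathbf 1_{\{j\ge I\}}+o(L)\qquad\text{and}\qquad
\bar\rho\lambda j+\frac49\,\theta L\,\mathbf 1_{\{j\ge I\}}+o(L),
\]
in probability and uniformly in $j\le M$. In particular, the train with index $I$ covers $\theta L+o(L)$ sites, while $w_I$ and all other cells have length $o(L)$. The density is $4/9$ along that train. Every arc disjoint from it contains $\bar\rho$ times its length in particles, up to a uniform error $o(L)$. Finally, the position of the train is uniform on the ring by Step 2. This proves \eqref{profile}, and for $\theta=0$ it proves part (a). \ep

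\medskip

\noindent\textbf{Proof of Proposition \ref{prop}. Step 1.} Suppose that $r=r_0$, and note that $r_0>1$. Fix $\epsilon\in(0,1)$ and put $M'=\lfloor\epsilon M\rfloor$. By the law of large numbers, with probability tending to one $m-S_{M-M'}$ lies between $M'$ and $(\lceil r_0\rceil+1)M'$. It is then a sum of $M'$ integers between $1$ and $\lceil r_0\rceil+1$. Hence $\pp(S_M=m)\ge\frac12c^{\epsilon M}$ for large $M$, with $c>0$ independent of $\epsilon$. This gives (a).

Suppose that $r>r_0$, and take $\epsilon<(r-r_0)/3$. With probability tending to one, $|S_{M-1}-r_0M|\le\epsilon M$ and $\max_{i<M}n_i\le\epsilon M$. The value $m-S_{M-1}$ required of $n_M$ then lies in $(\epsilon M,m]$. The $M$ possible positions of this large term give disjoint events, so
\begin{equation}\label{lower}
\pp(S_M=m)\ge c\,M^{1-b}
\end{equation}
for some $c>0$. This gives (a) again.

\medskip

\noindent\textbf{Step 2.} We show that, for each $\epsilon>0$, the inequality
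\begin{equation}\label{big}
n_I\ge(r-r_0-\epsilon)\,M
\end{equation}
holds with conditional probability tending to one. This is trivial for $r=r_0$. For $r>r_0$, pick $\alpha$ with $\frac{b+1}{2b-1}<\alpha<1$, which is possible because $b>2$, and call a term large if it exceeds $M^\alpha$. The probability that $S_M=m$ and at least two terms are large is at most
\[
M^2\;\pp(n_1>M^\alpha)\,\max_{k>M^\alpha}\pp(n_2=k)=O\big(M^{2-\alpha(2b-1)}\big)=o\big(M^{1-b}\big).
\]
If $S_M=m$, at most one term is large, and \eqref{big} fails, then $\sum_{i\le M}n_i\mathbf 1_{\{n_i\le M^\alpha\}}\ge(r_0+\epsilon/2)M$ for large $M$. The summands are bounded by $M^\alpha$, have mean at most $r_0$, and have variance at most $r_0M^\alpha$. By Bernstein's inequality this event has probability at most $\exp(-c'M^{1-\alpha})$ with $c'>0$. Both bounds are negligible compared to \eqref{lower}.

\medskip

\noindent\textbf{Step 3.} Choose $K$ with $\ev[\min(n_1,K)]\ge r_0-\epsilon$. By Hoeffding's inequality and part (a), with conditional probability tending to one, $\sum_{i\in J}\min(n_i,K)\ge r_0|J|-2\epsilon M$ for all intervals $J\subset\{1,\ldots,M\}$. Together with \eqref{big} this yields
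\[
\sum_{i\in J}n_i\ge r_0|J|+(r-r_0)\,M\,\mathbf 1_{\{I\in J\}}-3\epsilon M-K.
\]
Taking $J=\{1,\ldots,j\}$ bounds $S_j$ from below. Taking $J=\{j+1,\ldots,M\}$ and using $S_M=rM+o(M)$ bounds it from above. As $\epsilon$ is arbitrary, (b) follows. \ep

\section{Examples}\label{sec_ex}

The first two examples are lane dynamics that satisfy our assumptions, and each of them completes the proof of Corollary \ref{cor}. The third shows the same mechanism without the coding by blocks.

\begin{example}[TASEP lanes]\label{ex1}
Let $h_i$ flip at rate $1$ if
\[
(i=1\;\text{ or }\;h_{i-1}\ne h_i)\qquad\text{and}\qquad(i=n\;\text{ or }\;h_i=h_{i+1}),
\]
and at rate $0$ otherwise. The wall variables $\omega_i=\mathbf 1_{\{h_i\ne h_{i+1}\}}$, $1\le i\le n-1$ then perform the TASEP in which walls enter on the left, jump to the right, and exit on the right, all at rate $1$. By \cite{DEHP}, its invariant measure is given by the positive function $f$ on words determined by
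\begin{equation}\label{dehp}
f(\emptyset)=1,\qquad f(0\omega)=f(\omega1)=f(\omega),\qquad f(\omega10\omega')=f(\omega1\omega')+f(\omega0\omega'),
\end{equation}
and the sum of $f$ over the words of length $n-1$ is the Catalan number $C_n=\frac1{n+1}\binom{2n}n$.

Put $g(h)=f(\omega)$. For $n\ge2$ the transitions into and out of $h$ correspond bijectively to those into and out of $\omega$, so $g$ is invariant. For $n=1$ this is clear. Relation \eqref{cons} is the identity $f(0\omega)=f(\omega)$. One can remove all walls through the right end, and sending one more wall through the lane flips all spins. Thus Assumption \ref{A1} holds. Since $G_n=2C_n\asymp4^nn^{-3/2}$, so does Assumption \ref{A2}.

Gauss's summation formula gives ${}_2F_1(-\frac12,-\frac12;1;1)={}_2F_1(\frac12,\frac12;2;1)=4/\pi$. Equivalently, $\sum_{n\ge0}C_n^216^{-n}=16/\pi-4$ and $\sum_{n\ge0}(n+1)C_n^216^{-n}=4/\pi$. Hence
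\begin{equation}\label{values}
u_*=\frac1{16},\qquad T(u_*)=\frac{64}\pi-20,\qquad r(u_*)=\frac{4\pi-12}{16-5\pi}.
\end{equation}
Condition \eqref{z} holds for $z=1000$, and \eqref{rho} then gives $\rho_-\approx0.413$ and $\rho_+\approx0.477$.

The macroscopic train is not frozen. By Theorem \ref{thm2} and \eqref{dehp}, in each lane of a train of $n$ blocks the wall pattern $10$ has probability $C_{n-1}/C_n$ at every position. So each lane carries a current of walls that tends to $1/4$. Seen from a uniformly chosen block, any limit law of the walls is translation invariant and stationary for the TASEP on $\zz$. Such a law is a mixture of Bernoulli product measures (\cite[Theorem VIII.3.9]{Li}), and the current $1/4$ forces the density $1/2$. As the lanes are independent and $g$ is invariant under flipping all spins, the spins in the macroscopic train are locally independent fair bits in the limit.
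\end{example}

\begin{example}[Reversible lanes]
The transition can occur even under detailed balance. Define $\omega$ as before, and let $k=n-1$ be its length. Deleting factors $10$ repeatedly reduces $\omega$ to a word $0^a1^{a'}$ that does not depend on the order of the deletions. Let $P(\omega)$ be the number of deletions, and put $g(h)=4^{P(\omega)}$. For $n\le4$ allow all flips. For $n\ge5$ allow the flips that act on $\omega$ as
\[
010\leftrightarrow100\;\text{ or }\;110\leftrightarrow101\;\text{ anywhere},\qquad
00\leftrightarrow10\;\text{ at the left end},\qquad11\leftrightarrow10\;\text{ at the right end}.
\]
The first two are the moves of the Fredkin chain \cite{SK}. They slide a factor $10$ past a letter and preserve $P$. In the last two, the word containing $10$ has $P$ larger by one. So the rates $\min(1,g(\tilde h)/g(h))$ for allowed flips $h\to\tilde h$ have range $R=4$, and $g$ is reversible for them.

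Relation \eqref{cons} holds because $P(0\omega)=P(\omega)$. Let $n\ge5$. A factor $10$ can be moved to the left end and turned into $00$, and a final $11$ can be turned into $10$. Both operations lower the number of ones, so we can reach $0^k$ or $0^{k-1}1$. Then $h_1=h_2$, and the moves $000\to100\to010$ at the left end flip these two spins if needed. Thus Assumption \ref{A1} holds.

By the ballot theorem, each of the $d+1$ reduced words of length $d=k-2j$ arises from $\frac{d+1}{k-j+1}\binom kj$ words of length $k$. Therefore
\[
G_n=2^{k+1}\sum_{\substack{0\le d\le k\\ k-d\text{ even}}}2^{-d}\,\frac{(d+1)^2}{(k+d)/2+1}\binom{k}{(k-d)/2}\asymp4^nn^{-3/2},
\]
which is Assumption \ref{A2}. By Steps 1 and 2 of Section \ref{sec_stat}, the resulting exclusion process is reversible. This is compatible with the absence of phase transitions for finite range Gibbs measures: $\log W$ has infinite range, although its increments along the permitted moves are local.
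\end{example}

\begin{example}[Particles with internal states]
Fix $k\in\nn$. Let each site of the ring be vacant, denoted by $\circ$, or hold a particle with a label in $\{0,1\}^k$. The following transitions, each involving two neighboring sites, occur at rate $1$:
\begin{enumerate}[(i)]
\item for two adjacent particles, $10\to01$ in any one coordinate of their labels;
\item $0\to1$ in any one coordinate of a particle with a vacancy on its left, and $1\to0$ in any one coordinate of a particle with a vacancy on its right;
\item $\circ\,\mathbf 0\to\mathbf 1\,\circ$ and $\mathbf 1\,\circ\to\circ\,\mathbf 0$, where $\mathbf 0=(0,\ldots,0)$ and $\mathbf 1=(1,\ldots,1)$.
\end{enumerate}
Let the number of particles satisfy $0<N<L$. Under (i) and (ii) each cluster of particles carries $k$ independent open TASEPs. These are irreducible, so any particle next to a vacancy can acquire the label it needs to jump, and the whole process is irreducible. The product of $f$ over all clusters and coordinates is invariant under (i) and (ii). By \eqref{dehp} its value is unchanged by (iii). Hence it is the stationary measure.

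It follows that the $M=L-N$ distances between consecutive vacancies are i.i.d.\ variables with law proportional to $C_n^ku^n$, conditioned to have sum $L$. Here $u\in(0,4^{-k}]$ is arbitrary. Let $N/L\to\rho\in(0,1)$ and apply Proposition \ref{prop} with $m=L$ and $r=1/(1-\rho)$. For $k=1$ the mean of this law takes every value in $(1,\infty)$ as $u$ varies, so all clusters have size $o(L)$ at every density. For $k\ge2$ the mean has a finite maximum $r_*$, attained at $u=4^{-k}$. With $\rho_c=1-1/r_*$, all clusters then have size $o(L)$ for $\rho\le\rho_c$, while for $\rho>\rho_c$ a single cluster covers the fraction $(\rho-\rho_c)/(1-\rho_c)$ of the ring. For $k=2$, a model with five states per site, \eqref{values} gives
\[
\rho_c=\frac{9\pi-28}{4\pi-12}\approx0.484.
\]
A cluster of $n$ particles emits a particle through either end at the mean rate
\[
\Big(\frac{C_n}{C_{n+1}}\Big)^k=4^{-k}\Big(1+\frac{3k}{2n}+O(n^{-2})\Big).
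\]
Thus $b=3k/2$, and within this family the transition occurs exactly when $b>2$.
\end{example}

\end{document}
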